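\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{ass}[theo]{General Assumption}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the Multiplier Spectrum and the Pressure\\ of Expanding Circle Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
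An expanding map of the circle is determined up to smooth conjugacy by the multipliers of its periodic orbits, provided one knows which multiplier belongs to which orbit. We will show that for a generic $C^2$ map this assignment is not needed. Every $C^2$ expanding map having the same unordered list of multipliers for each period is a covering of the given map of an explicit type, and is smoothly conjugate to it if the degree is prime. Moreover, among generic maps the pressure function alone is a complete invariant in the same sense. The proofs rest on the weight distribution of the atomic cycles in a state diagram.
\end{abstract}

\section{Introduction}
The multipliers of the periodic orbits are the basic smooth invariants of an expanding circle map. By classical results of Liv\v{s}ic and of Shub and Sullivan~\cite{SS85}, a topological conjugacy that preserves them is smooth. This is called marked rigidity, because the conjugacy tells us which orbits are to be compared. The unmarked problem asks whether the map can be recovered if, for each period, only the unordered list of multipliers is given. A stronger form of the question retains only the pressure function. This function carries the same information as the multifractal spectrum of the Lyapunov exponents~\cite{We99}, and the question then becomes an instance of the multifractal rigidity problem of Barreira, Pesin and Schmeling~\cite{BPS97}.

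Global answers are known for families with finitely many parameters. Pollicott and Weiss~\cite{PW03} showed that a typical potential of finite range is determined by its pressure function up to natural equivalence, and that there are exceptional potentials, see also~\cite{BS08}. For rational maps, McMullen~\cite{McM87} proved that, apart from flexible Latt\`es maps, the multipliers leave only finitely many possibilities. Ji and Xie~\cite{JX23b} proved that a generic rational map is determined uniquely. For smooth circle maps the closest result known to us is due to Drach and Kaloshin~\cite{DK25}. It is local: a map whose set of multipliers satisfies a sparsity condition has no nontrivial small perturbation with the same spectrum.

In this paper we will solve the global problem for generic maps of class~$C^2$. Given such a map~$f$, we determine all $C^2$ expanding maps with the same multiplier spectrum. These are not assumed to be generic or close to~$f$, and no sparsity is required. (We do record periods and multiplicities, so our theorem does not contain that of~\cite{DK25}.) If the degree of~$f$ is prime, all these maps are smoothly conjugate to~$f$. If it is composite, uniqueness fails, and we describe the ambiguity exactly. We will also show that two generic maps with the same pressure function are related in the same way. In the $C^r$ topology with $r>2$ we obtain these results only for generic maps in a nonempty open set, whose density we do not prove.

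Our method comes from coding theory. In~\cite{GL05} Gluesing-Luerssen showed that the weight adjacency matrix of the state diagram, known only up to a relabeling of the states, is a complete invariant of a one-dimensional binary convolutional code. Her key step is that a relabeling which respects the shift structure must be trivial. After that a marked rigidity theorem, in her case that of MacWilliams, applies. We will follow this plan. The zero state will be given by the least expanding periodic orbit, and the codewords by the orbits homoclinic to it. A smooth map has infinite memory, so the weight of a concatenation differs slightly from the sum of the weights of its parts. These small differences will force the relabeling to be trivial. Asymptotics along homoclinic orbits have been used for rigidity before, see \cite{BDKL20,JX23a}. The magnification at a point of differentiability in Lemma~\ref{L-affine} is a classical device, compare~\cite{SS85}.

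In the next section we introduce the state diagram and the homoclinic orbits. In Section~\ref{S-3} we recover their weights from the pressure. Section~\ref{S-4} contains the rigidity theorem under explicit conditions on the map, and in Section~\ref{S-5} these conditions are shown to be generic. For this last step we will use a theorem of Huang, Xu and Yang~\cite{HXY}. Some open problems are listed in Section~\ref{S-6}.

Let us now fix the basic notions. Put $\T=\R/\Z$. For $r\in\{2,3,\ldots,\infty\}$ let $\cE^r$ be the Baire space of all $C^r$ maps $f:\T\to\T$ with $f'>1$. Such a map has a degree $d\geq2$ and a lift $F:\R\to\R$. There is a unique increasing homeomorphism $h=h_f$ of~$\R$ with
\[
   h(s+1)=h(s)+1,\qquad h(ds)=F(h(s)),
\]
and it depends continuously on~$F$, see \cite[Sec.~2.4]{KH95}. We write $\varphi=\log f'$, $\vartheta=1/\min f'$ and $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i$. The letter~$C$ denotes constants that may change from line to line. Since $\varphi$ is Lipschitz, summing a geometric series gives
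\begin{equation}\label{e-dist}
   |S_n\varphi(x)-S_n\varphi(y)|\leq C\,|F^n(x)-F^n(y)|\quad\text{for all }x,y\in\R,\ n\in\N.
\end{equation}
The {\em exponent\/} of a point~$x$ with $f^n(x)=x$ is $S_n\varphi(x)/n$.

\begin{defi}
The {\em multiplier spectrum\/} $\cM(f)$ is the sequence, indexed by $n\in\N$, of the multisets $\{(f^n)'(x)\mid f^n(x)=x\}$. The {\em pressure function\/} is
\[
   P_f(t)=\lim_{n\to\infty}\frac1n\log\sum_{f^n(x)=x}\big((f^n)'(x)\big)^{-t}.
\]
\end{defi}

\begin{defi}
Let $f,g\in\cE^2$ and let~$d$ be the degree of~$f$. We call~$g$ a {\em $d$-covering\/} of~$f$ if $\rho\circ g=f\circ\rho$ for a local $C^1$ diffeomorphism $\rho:\T\to\T$ whose degree divides a power of~$d$.
\end{defi}

\section{State diagrams and homoclinic orbits}\label{S-2}
In this section we set up the analogues of states and codewords. Let $\beta>0$ be the infimum of the exponents of all periodic points of~$f$ and put $\psi=\varphi-\beta$. The {\em excess\/} of a periodic orbit is the sum of~$\psi$ over its points.

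\begin{defi}
The map~$f$ {\em has a gap\/} if there are a periodic orbit~$O$ of excess~$0$ and a number $c>0$ such that every other periodic orbit has excess at least~$c$. We write $m=m(f)$ for the period of~$O$.
\end{defi}

\begin{ass}
In this and the next section $f\in\cE^2$ has a gap. We fix $p\in O$ and a periodic orbit $O_1\neq O$. We put $\lambda=e^{m\beta}=(f^m)'(p)$.
\end{ass}

\begin{defi}
Let $k\geq2$. The {\em state diagram\/} $\Delta_k$ is the directed graph whose vertices, called {\em states}, are the closures of the components of $\T\setminus f^{-k}(O_1)$. It has an edge $I\to I'$ whenever $I'\subseteq f(I)$. The state containing~$p$ is the {\em zero state}. A cycle around the zero state is {\em atomic\/} if it does not visit that state in between.
\end{defi}

States have length at most~$\vartheta^k$, and~$f$ maps each of them homeomorphically onto a union of states. The graph $\Delta_k$ is strongly connected. An orbit $(y_i)$ {\em follows\/} a path $(I_i)$ if $y_i\in I_i$ for all~$i$. Every infinite path is followed by exactly one orbit. Every solution of $f^n(x)=x$ follows exactly one closed path of length~$n$, except that the points of~$O_1$ follow two. By~\eqref{e-dist}, the sums of~$\psi$ along two orbits following the same finite path differ by at most $C_0\vartheta^k$, where $C_0$ depends only on~$f$.

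We fix $k_0$ so large that $2C_0\vartheta^{k_0}\leq c/2$ and that the image of each state of $\Delta_{k_0}$ contains at most one point of~$O$. For $k\geq k_0$ the orbit~$O$ follows an atomic cycle of length~$m$, which we call {\em trivial\/} and denote by~$o$. A state of $\Delta_{k_0}$ is called {\em active\/} if it does not meet~$O$. A path without active states runs along~$o$.

\begin{lemma}\label{L-active}
Let $y_0,\ldots,y_n$ be an orbit following a path $I_0,\ldots,I_n$ in $\Delta_{k_0}$, and let~$A$ be the number of $i<n$ such that $I_i$ is active. Then $S_n\psi(y_0)\geq A/C-C$.
\end{lemma}
\begin{proof}
Let~$s$ be the number of states. Suppose that some active state is repeated, and choose $i<j<n$ with $I_i=I_j$ active and $j-i$ minimal. The loop $I_i,\ldots,I_{j-1}$ contains at most~$s$ active states. It is followed by a periodic orbit different from~$O$, hence $S_{j-i}\psi(y_i)\geq c-C_0\vartheta^{k_0}$. Delete the loop and replace $y_0,\ldots,y_{i-1}$ by the preimages of~$y_j$ along $I_0,\ldots,I_{i-1}$. This lowers the total sum by at least $c-2C_0\vartheta^{k_0}\geq c/2$.

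We repeat this until no active state is repeated, which takes at least $A/s-1$ steps. The remaining path consists of at most~$s$ active states and at most $s+1$ runs along~$o$. On each run the sum of~$\psi$ is bounded, because this is true for the orbit~$O$.
\end{proof}

\begin{defi}
A {\em homoclinic orbit\/} is a sequence $(y_i)_{i\in\Z}$ with $f(y_i)=y_{i+1}$, not contained in~$O$, such that $y_i\in O$ for large~$i$ and $\dist(y_i,O)\to0$ for $i\to-\infty$. Sequences differing by a shift are identified. The set of homoclinic orbits is denoted by $\cH=\cH(f)$.
\end{defi}

A homoclinic orbit avoids the endpoints of the states. Hence, for each $k\geq k_0$, the elements of~$\cH$ correspond bijectively to those bi-infinite sequences of atomic cycles of~$\Delta_k$, up to shift, that have a finite nonzero number of nontrivial terms.

For $a\in\cH$ let $u_a$ be the part of its path in $\Delta_{k_0}$ from the first to the last nontrivial atomic cycle, and let $\ell_a$ be the length of~$u_a$. If $u_a$ starts at time~$0$, the {\em weight\/} of~$a$ is
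\[
   w(a)=\lim_{j\to\infty}\sum_{i=-jm}^{\ell_a-1}\psi(y_i).
\]
By~\eqref{e-dist} this is the limit of the excesses of the periodic orbits following $o^ju_a$. Therefore $w(a)\geq c$, and by Lemma~\ref{L-active} the orbit~$a$ is in an active state at most $Cw(a)$ times. For $a,b\in\cH$ and $j\geq0$ the {\em concatenation\/} $a*_jb$ is the homoclinic orbit with cycle $u_ao^ju_b$.

In order to compute with concatenations we linearize at~$p$. Regard~$p$ as a real number and let $F_0$ be the lift of $f^m$ fixing it. The maps $\lambda^j(F_0^{-j}-p)$ converge locally in~$C^2$, since the logarithms of their derivatives are the partial sums of the series $-\sum_{j\geq1}S_m\psi\circ F_0^{-j}$, which converges locally in~$C^1$. The inverse of the limit is a $C^2$ diffeomorphism $\Pi=\Pi_f$ of~$\R$ with
\[
   \Pi(0)=p,\qquad\Pi'(0)=1,\qquad\Pi(\lambda x)=F_0(\Pi(x)).
\]
The cycle $u_a$ defines an inverse branch of $f^{\ell_a}$ mapping the zero state into itself. Let $\gamma_a$ be this branch in the coordinate~$\Pi$, and put
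\[
   x_a=\gamma_a(0),\qquad n_a=\gamma_a''/\gamma_a',\qquad N_a=n_a(0).
\]
We have $x_a\neq0$, since~$p$ does not follow~$u_a$. Another choice of $k_0$ or $O_1$ only replaces the germ of $\gamma_a$ at~$0$ by $\lambda^i\gamma_a(\lambda^j\,\cdot)$ for some $i,j\in\Z$.

Let $Y_f\subseteq\R$ be the set of lifts of all points that are eventually mapped to~$p$. For $y\in Y_f$ put $e_f(y)=S_n\psi(y)$, where~$n$ is any number with $f^n(y)=p$. If $x\neq0$ and $\Pi(x)\in Y_f$, then the points $\Pi(\lambda^jx)$, $j\in\Z$, are every $m$th point of a homoclinic orbit. Thus $a\mapsto\lambda^{\Z}x_a$ is a bijection from~$\cH$ onto the classes modulo $\lambda^\Z$ of such~$x$. The functional equation of~$\Pi$ gives $\log\Pi'(\lambda x)=\log\Pi'(x)+S_m\psi(\Pi(x))$, and therefore
\begin{equation}\label{e-weight}
   w(a)=\log\Pi'(x)+e_f(\Pi(x))\ \text{ for }x\in\lambda^\Z x_a,
   \qquad \gamma_a'(0)=e^{-w(a)-\beta\ell_a}.
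\end{equation}
Furthermore, $\gamma_{a*_jb}(z)=\gamma_a(\lambda^{-j}\gamma_b(z))$. With $y=\lambda^{-j}x_b$ the chain rule yields
\begin{align}
   w(a*_jb)&=w(a)+w(b)-\log\frac{\gamma_a'(y)}{\gamma_a'(0)}
            =w(a)+w(b)-N_ay+o(y),\label{e-conc1}\\
   x_{a*_jb}&=\gamma_a(y),\qquad N_{a*_jb}=N_b+\lambda^{-j}\gamma_b'(0)\,n_a(y).\label{e-conc2}
\end{align}

Let $\cW=\cW(f)$ be the set of all nonempty finite sums of weights. An element of~$\cW$ is called {\em indecomposable\/} if it is not in $\cW+\cW$. Since $\cW\subseteq[c,\infty)$, every element is a sum of indecomposable ones. Put $\mu_f(w)=\#\{a\in\cH\mid w(a)=w\}$.

\begin{lemma}\label{L-compact}
\begin{enumerate}
\item[(a)] Every sequence of distinct homoclinic orbits of bounded weight has a subsequence of the form $b_1*_{j_1}b_2*_{j_2}\cdots*_{j_{l-1}}b_l$, where $l\geq2$ and $b_1,\ldots,b_l$ are fixed and all $j_i$ tend to infinity. Along it the weights converge to $w(b_1)+\ldots+w(b_l)$.
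\item[(b)] The sets $\cW$ and $\cW+\cW$ are closed. If~$w$ is indecomposable, then it is isolated in~$\cW$ and $1\leq\mu_f(w)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A nontrivial atomic cycle of $\Delta_{k_0}$ contains an active state, and its runs along~$o$ have length at most~$m$. Hence the cycles $u_a$ in question consist of a bounded number of nontrivial atomic cycles from a finite set, separated by powers of~$o$. Along a subsequence the atomic cycles are constant, and each exponent is constant or tends to infinity. The latter occurs at least once because the orbits are distinct. Since the numbers $x_b$, $b\in\cH$, are bounded, the convergence of the weights follows from~\eqref{e-conc1} by induction on~$l$.

(b) In a bounded sequence of sums of weights the number of summands is bounded. By~(a) each summand converges along a subsequence to an element of~$\cW$. Thus both sets are closed. If an indecomposable~$w$ were not isolated, or if $\mu_f(w)=\infty$, then~$w$ would be the limit of the weights of distinct homoclinic orbits. By~(a) it would lie in $\cW+\cW$.
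\end{proof}

\section{From the pressure to the weight distribution}\label{S-3}
We will now recover~$\cW$ from~$P_f$. The link between the two is the adjacency matrix of the state diagram.

Let $k\geq k_0$. Choose a point $y_I$ in each state~$I$ of~$\Delta_k$, with $y_I\in O$ whenever possible. The {\em adjacency matrix\/} $\Lambda(W)$ has the entry $W^{\psi(y_I)}$ at position $(I,I')$ if $I\to I'$ is an edge, and~$0$ otherwise. Let $P_k(t)$ be the logarithm of the spectral radius of $\Lambda(e^{-t})$. Comparing the trace of $\Lambda^n$ with the sum defining~$P_f$, we obtain
\begin{equation}\label{e-approx}
   |P_f(t)+\beta t-P_k(t)|\leq Ct\vartheta^k\quad\text{for }t\geq0.
\end{equation}
For a nontrivial atomic cycle~$\alpha$ of~$\Delta_k$ let $\ell_\alpha$ be its length and $w_\alpha$ the sum of the numbers $\psi(y_I)$ along it. The weight distribution of the atomic cycles is
\[
   \Omega(W,L)=L^m+\sum_\alpha W^{w_\alpha}L^{\ell_\alpha}.
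\]
Every cycle around the zero state factors uniquely into atomic ones. Hence the diagonal entry of $\sum_n L^n\Lambda^n$ at the zero state equals $(1-\Omega)^{-1}$. This is McEliece's identity, see~\cite{McE98} and \cite[Thm.~3.8]{GL05}. Since~$\Lambda$ is irreducible, for $W=e^{-t}$ that entry is finite for $0<L<e^{-P_k(t)}$ and tends to infinity at the endpoint. Thus $P=P_k(t)$ solves
\begin{equation}\label{e-renewal}
   e^{-mP}+\sum_\alpha e^{-tw_\alpha}e^{-\ell_\alpha P}=1.
\end{equation}
By monotonicity there is no other real solution.

Adding trivial cycles on both sides of~$\alpha$ gives a homoclinic orbit $a(\alpha)$. The map $\alpha\mapsto a(\alpha)$ is injective. A given $a\in\cH$ is in its image for all large~$k$. Indeed, for large~$k$ the orbit visits the zero state only after it has landed on~$O$ and during an initial stretch on which it follows~$o$.

\begin{lemma}\label{L-series}
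There is a constant $C_1$ such that the following is true for all large~$k$, where $t_k=C_1\log k$.
\begin{enumerate}
\item[(a)] $|w_\alpha-w(a(\alpha))|\leq Ck\vartheta^k\,w(a(\alpha))$ for all~$\alpha$.
\item[(b)] $\sum_\alpha e^{-t_kw_\alpha}e^{\ell_\alpha/k}\leq k^{-2}$.
\item[(c)] Let $\Sigma_k$ be the set of sums of at least two numbers~$w_\alpha$. There are $c_s\in\R$ with $\sum_{s\in\Sigma_k}|c_s|e^{-t_ks}\leq1$ and
\[
   P_k(t)=\frac1m\sum_\alpha e^{-tw_\alpha}+\sum_{s\in\Sigma_k}c_se^{-ts}\quad\text{for }t\geq t_k.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $a=a(\alpha)$. The zero state of $\Delta_k$ consists of the points that follow the path of~$p$ in $\Delta_{k_0}$ for $k-k_0$ steps. Since~$\alpha$ is atomic, the runs of~$a$ along~$o$ in $\Delta_{k_0}$ have length at most $k+m$ during the time span of~$\alpha$. All active times of~$a$ lie in this span, and there are at most $Cw(a)$ of them. Hence $\ell_\alpha\leq Ckw(a)$. Each step of~$\alpha$, and also the whole past before~$\alpha$, contributes at most $C\vartheta^k$ to $|w_\alpha-w(a)|$.

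(b) The same description shows that for $j\geq1$ there are at most $k^{Cj}$ cycles~$\alpha$ with $jc\leq w(a(\alpha))<(j+1)c$. For large~$k$ we have $w_\alpha\geq w(a(\alpha))/2$. So the sum is at most $\sum_{j\geq1}k^{Cj}e^{-(t_k/2-C)jc}$, which is at most $k^{-2}$ if $C_1$ is large.

(c) Consider the Banach algebra of all series $\sum_{s\geq0}c_se^{-ts}$ with finite norm $\sum|c_s|e^{-t_ks}$, and in it the map
\[
   T(P)=-\frac1m\log\Big(1-\sum_\alpha e^{-tw_\alpha}e^{-\ell_\alpha P}\Big).
\]
On the ball $\|P\|\leq1/(2k)$ part~(b) gives $\|T(P)\|\leq2k^{-2}$. Since $\ell e^{\ell/(2k)}\leq2ke^{\ell/k}$, it also shows that~$T$ has Lipschitz constant at most $4/k$ there. Hence the iterates $T^n(0)$ converge to a fixed point in the ball. Each iterate has the form stated in~(c), and so does the limit. Its value at a real $t\geq t_k$ solves~\eqref{e-renewal} and therefore equals $P_k(t)$.
\end{proof}

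The following formula extracts a single term from these series.

\begin{theo}\label{T-invert}
Let $w>0$. Put $\delta=(\log2)/w$, $\hat P(t)=P_f(t)+\beta t$, and
\[
   D_M=4^M\sum_{j=0}^M(-1)^j\binom Mj\hat P\big(\delta(M+j)\big).
\]
As $M\to\infty$, we have $D_M\to0$ if $w\notin\cW$, and $D_M\to\mu_f(w)/m$ if~$w$ is indecomposable.
\end{theo}
\begin{proof}
Take $k=M^2$. By~\eqref{e-approx}, replacing $\hat P$ by $P_k$ changes $D_M$ by at most $C8^MM\vartheta^{M^2}$, which tends to~$0$. Put $Q(s)=4e^{-\delta s}(1-e^{-\delta s})$. For large~$M$ we have $\delta M\geq t_k$, and Lemma~\ref{L-series}(c) gives
\begin{equation}\label{e-DM}
   D_M=\frac1m\sum_\alpha Q(w_\alpha)^M+\sum_{s\in\Sigma_k}c_sQ(s)^M+o(1).
\end{equation}
On $[0,\infty)$ we have $0\leq Q\leq1$, and $Q=1$ only at~$w$. By Lemma~\ref{L-compact}(b) there is $\eta>0$ such that $[w-2\eta,w+2\eta]$ contains no element of $\cW\setminus\{w\}$. Since~$Q$ decays exponentially, there is $\varepsilon>0$ such that $Q(s)\leq e^{-\varepsilon s}$ whenever $s\geq0$ and $|s-w|\geq\eta$. All arguments of~$Q$ in~\eqref{e-DM} are at least $c/2$. By Lemma~\ref{L-series}(b) and~(c), those at distance at least~$\eta$ from~$w$ contribute at most $2e^{-(\varepsilon M-t_k)c/2}$ in absolute value, and this tends to~$0$.

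By Lemma~\ref{L-series}(a) and because $w\notin\cW+\cW$, the only other terms for large~$M$ come from the cycles~$\alpha$ with $w(a(\alpha))=w$. Eventually there are exactly $\mu_f(w)$ of these. For each of them $|w_\alpha-w|\leq Ck\vartheta^k$, so that $Q(w_\alpha)^M\to1$.
\end{proof}

\begin{cor}\label{C-weights}
Let $f,g\in\cE^2$ both have a gap and let $P_f=P_g$. Then they have the same degree and the same~$\beta$. Moreover, $\cW(f)=\cW(g)$, and $\mu_f(w)/m(f)=\mu_g(w)/m(g)$ for every indecomposable~$w$.
\end{cor}
\begin{proof}
We have $P_f(0)=\log d$ and $-\beta t\leq P_f(t)\leq\log d-\beta t$ for $t\geq0$. This gives the first statement. By Theorem~\ref{T-invert} the indecomposable elements of $\cW(f)$ lie in $\cW(g)$. Hence $\cW(f)\subseteq\cW(g)$, and by symmetry the two sets are equal. Applying the theorem once more gives the last identity.
\end{proof}

\section{The weight distribution as a complete invariant for regular maps}\label{S-4}
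For convolutional codes the weights of the atomic codewords do not determine the code, see \cite[Sec.~5]{GL05}. In our situation the correction term in~\eqref{e-conc1} supplies the missing information. We will need the following nondegeneracy conditions.

\begin{defi}\label{D-regular}
A map $f\in\cE^2$ is called {\em regular\/} if it has a gap and satisfies the following.
\begin{enumerate}
\item[(R1)] The family $(w(a))_{a\in\cH}$ is linearly independent over~$\Q$, and distinct periodic orbits have distinct exponents.
\item[(R2)] $N_a\neq0$ for all $a\in\cH$.
\item[(R3)] For some $a\in\cH$ the quotients $q_j=(n_a(y_j)-N_a)/y_j$, where $y_j=\lambda^{-j}x_a$, do not converge to $N_a^2/2$.
\end{enumerate}
\end{defi}
If~$f$ is of class~$C^3$, then~(R3) says that the Schwarzian derivative $n_a'-n_a^2/2$ of some $\gamma_a$ does not vanish at~$0$. Our main result reads as follows.

\begin{theo}\label{T-main}
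Let $f\in\cE^2$ be regular of degree~$d$ and let $g\in\cE^2$.
\begin{enumerate}
\item[(1)] $\cM(g)=\cM(f)$ if and only if~$g$ is a $d$-covering of~$f$.
\item[(2)] If~$g$ is regular too, then $P_g=P_f$ if and only if~$g$ is a $d$-covering of~$f$.
\end{enumerate}
\end{theo}

Let us first deal with the easy direction.

\begin{prop}\label{P-cover}
If~$g$ is a $d$-covering of~$f$, then $\cM(g)=\cM(f)$. If in addition~$d$ is prime, then~$f$ and~$g$ are conjugate by a $C^2$ diffeomorphism.
\end{prop}
\begin{proof}
Both maps have degree~$d$. Let~$q$ be the degree of~$\rho$, lift~$\rho$ to~$\R$, and put $B=h_f^{-1}\rho h_g$. Then $u(s)=B(s)-qs$ is periodic, and $u(ds)-du(s)$ is an integer constant. Comparing oscillations shows that~$u$ is a constant~$\sigma$, and $(d-1)\sigma\in\Z$. As~$q$ is prime to $d^n-1$, the map~$B$ permutes $\frac1{d^n-1}\Z/\Z$. Thus~$\rho$ maps the fixed points of $g^n$ bijectively onto those of~$f^n$. It preserves multipliers by the chain rule.

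If~$d$ is prime, then $q=\pm d^j$ and $B(s)\equiv d^j(\pm s+\sigma)$ modulo~$1$. Hence $\rho=f^j\circ\rho_0$ with a topological conjugacy~$\rho_0$, which is then a $C^1$ diffeomorphism. By~\cite{SS85} an absolutely continuous conjugacy between $C^2$ expanding circle maps is a $C^2$ diffeomorphism.
\end{proof}

\begin{exa}
For composite~$d$ the coverings cannot be omitted. Let~$q$ be a divisor of~$d$ with $1<q<d$, and let~$g$ have the lift $F(qx)/q$. Then~$g$ is a $d$-covering of~$f$. Suppose that~$f$ is regular and $C^1$ conjugate to~$g$. Then~$f$ commutes with a local $C^1$ diffeomorphism of degree~$\pm q$. By~(R1) this map preserves every periodic orbit. In the coordinate~$h_f$ it therefore fixes~$0$ and has the form $s\mapsto\pm qs$. But for large~$n$ the point $\pm q/(d^n-1)$ is not on the orbit of $1/(d^n-1)$.
\end{exa}

The proof of the converse requires three lemmas. The first one plays the role of \cite[Lemma~A.1]{GL05}. It shows that matching the homoclinic orbits by their weights also matches their positions. We write $\equiv$ for equality in $\R^*/\lambda^\Z$.

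\begin{lemma}\label{L-rigid}
Let~$f$ be regular, let~$g$ have a gap, and assume $P_f=P_g$ and $m(f)=m(g)$. Then for each $a\in\cH(f)$ there is a unique $\tilde a\in\cH(g)$ of the same weight. Moreover, there is $\xi\neq0$ such that $x_{\tilde a}\equiv\xi x_a$ for all~$a$.
\end{lemma}
\begin{proof}
By~(R1) the indecomposable elements of $\cW(f)$ are exactly the numbers $w(a)$, and each has multiplicity one. Corollary~\ref{C-weights} gives the first statement and shows that~$\lambda$ is the same for both maps.

1) Let $a,b\in\cH(f)$. We claim that for all large~$j$ the partner of $a*_jb$ has the form $\tilde a*_i\tilde b$ or $\tilde b*_i\tilde a$. Otherwise, apply Lemma~\ref{L-compact}(a) for~$g$ to an infinite sequence of exceptions. It writes $w(a)+w(b)$ as a sum of $l\geq2$ weights of~$g$, which all lie in $\cW(f)$. By~(R1) we have $l=2$, and the summands are $w(a)$ and $w(b)$. So the two pieces are $\tilde a$ and $\tilde b$, a contradiction. Notice that $i=i(j)$ tends to infinity with~$j$, because the partners are distinct.

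2) Take $b=a$. Then $j\mapsto i(j)$ is injective, and~\eqref{e-conc1} gives
\begin{equation}\label{e-rates}
   \big(N_ax_a+o(1)\big)\lambda^{-j}=\big(N_{\tilde a}x_{\tilde a}+o(1)\big)\lambda^{-i(j)}.
\end{equation}
If $N_{\tilde a}=0$, then~(R2) implies $j-i(j)\to\infty$. By counting, this is impossible for an injective map from a set $\{j\mid j\geq j_0\}$ into~$\N_0$. Hence $N_{\tilde a}\neq0$. Since $\lambda^\Z$ is closed in~$\R^*$, we obtain $N_ax_a\equiv N_{\tilde a}x_{\tilde a}$.

3) For arbitrary $a,b$ one of the two forms in~1) occurs infinitely often. The same comparison yields
\[
   N_ax_b\equiv N_{\tilde a}x_{\tilde b}\quad\text{or}\quad N_ax_b\equiv N_{\tilde b}x_{\tilde a}.
\]
Put $U(a)=x_{\tilde a}/x_a$ and $V(a)=x_{\tilde a}/N_a$. Dividing by the congruence from~2) for~$a$ or for~$b$, respectively, we find that $U(a)\equiv U(b)$ or $V(a)\equiv V(b)$. It follows that~$U$ or~$V$ is constant modulo~$\lambda^\Z$. Indeed, if $U(a)\not\equiv U(b)$, then $V(a)\equiv V(b)$. Every third orbit differs from~$a$ or from~$b$ in its value of~$U$, and thus shares their value of~$V$.

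4) It remains to exclude that~$V$ is constant, which corresponds to a reversal of time. Suppose it is, and let~$a$ be as in~(R3). For large~$j$ and $i=i(j)$ we have
\[
   x_{\tilde a*_i\tilde a}/x_{\tilde a}\equiv N_{a*_ja}/N_a.
\]
Both sides tend to~$1$ by~\eqref{e-conc2}, so they are eventually equal. Put $y=\lambda^{-j}x_a$ and $\tilde y=\lambda^{-i}x_{\tilde a}$. Using~\eqref{e-conc2} and Taylor's formula for $\gamma_{\tilde a}$ we get
\[
   \lambda^{-i}\gamma_{\tilde a}'(0)\Big(1+\tfrac12N_{\tilde a}\tilde y+o(\tilde y)\Big)
   =\lambda^{-j}\gamma_a'(0)\,\frac{n_a(y)}{N_a}.
\]
Thus the quotient of $\lambda^{-i}\gamma_{\tilde a}'(0)$ and $\lambda^{-j}\gamma_a'(0)$ tends to~$1$. By~\eqref{e-weight} it is an integer power of~$e^\beta$, hence it equals~$1$ for large~$j$. By~\eqref{e-rates} we have $N_{\tilde a}\tilde y=N_ay+o(y)$. Therefore $n_a(y)=N_a+\frac12N_a^2y+o(y)$, contradicting~(R3).
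\end{proof}

Next we turn this information about a countable set of points into a smooth map.

\begin{lemma}\label{L-affine}
Under the assumptions of Lemma~\ref{L-rigid} there is an affine bijection~$A$ of~$\R$ such that $h_gAh_f^{-1}$ is a $C^1$ diffeomorphism.
\end{lemma}
\begin{proof}
1) Define the $C^2$ diffeomorphism $\Theta(y)=\Pi_g(\xi\,\Pi_f^{-1}(y))$. By Lemma~\ref{L-rigid} and~\eqref{e-weight} we have $\Theta(Y_f)\subseteq Y_g$, and
\begin{equation}\label{e-ee}
   e_g(\Theta(y))=e_f(y)+O(1)\quad\text{on bounded subsets of }Y_f.
\end{equation}

2) We claim that, uniformly for all compact intervals~$J$ with $0<|J|\leq1$,
\begin{equation}\label{e-inf}
   \inf\{e_f(y)\mid y\in Y_f\cap h_f(J)\}=-\log|h_f(J)|+\beta\log_d|J|+O(1).
\end{equation}
Choose~$n$ with $1\leq d^n|J|<d$. Then $F^n$ maps $h_f(J)$ onto an interval of length between~$1$ and~$d$. By~\eqref{e-dist}, on $h_f(J)$ the function $S_n\psi$ equals the right hand side of~\eqref{e-inf}. Now $e_f(y)=S_n\psi(y)+e_f(F^n(y))$. The last term is bounded below by Lemma~\ref{L-active}. It vanishes if $F^n(y)$ is a lift of~$p$, which is the case for some $y\in h_f(J)$. This proves~\eqref{e-inf}, and the same formula holds for~$g$.

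3) Put $H=h_g^{-1}\Theta h_f$ and let $J\subseteq[0,1]$ be short. By~\eqref{e-ee} the infimum belonging to~$g$ and $H(J)$ exceeds the one belonging to~$f$ and~$J$ by at most a constant. The lengths of $h_g(H(J))=\Theta(h_f(J))$ and $h_f(J)$ are comparable. Since $\beta>0$, formula~\eqref{e-inf} gives $|H(J)|\leq C|J|$. Thus the homeomorphism~$H$ is Lipschitz on $[0,1]$. Hence it has a nonzero derivative at some $s_0\in(0,1)$.

4) Put $i_n=\lfloor d^ns_0\rfloor$, $j_n=\lfloor d^nH(s_0)\rfloor$, and $H_n(s)=d^nH((s+i_n)/d^n)-j_n$. Along a subsequence the maps $H_n$ converge locally uniformly to an affine map~$A$ of slope $H'(s_0)$. If~$G$ is the lift of~$g$, then $\Theta_n=h_gH_nh_f^{-1}$ is given by
\[
   \Theta_n(y)=G^n\big(\Theta(F^{-n}(y+i_n))\big)-j_n.
\]
For $y,y'$ in a compact interval, \eqref{e-dist} applied to both maps yields
\[
   \big|\log|\Theta_n'(y)|-\log|\Theta_n'(y')|\big|\leq C|y-y'|+C|\Theta_n(y)-\Theta_n(y')|.
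\]
The maps $\Theta_n$ converge locally uniformly to the homeomorphism $h_gAh_f^{-1}$. So the functions $\log|\Theta_n'|$ are equicontinuous on compact intervals, and by the mean value theorem they are bounded there. By the Arzel\`a--Ascoli theorem the limit is a $C^1$ diffeomorphism.
\end{proof}

\begin{lemma}\label{L-transl}
Let~$f$ be regular and $\tau\in\R$. If $R(y)=h_f(h_f^{-1}(y)+\tau)$ is a $C^1$ diffeomorphism, then $\tau\in\Z[1/d]$.
\end{lemma}
\begin{proof}
Write $h=h_f$. The derivative $R'$ is periodic, hence bounded above and away from zero. Let $y=h(s)$ and $J=[s,s+d^{-n}]$. Then $F^n$ maps both $h(J)$ and $R(h(J))$ onto intervals of length~$1$. By~\eqref{e-dist} we obtain
\[
   |S_n\varphi(R(y))-S_n\varphi(y)|\leq C\quad\text{for all }y\text{ and }n.
\]
Take $y=p$ first. By Lemma~\ref{L-active} the orbit of $R(p)$ is active only finitely often. It thus follows~$o$ from some time on, which means that it lands on~$O$. Hence $h^{-1}(p)$ and $h^{-1}(p)+\tau$ are both rational, and so is~$\tau$.

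Now take the fixed point $y=h(0)$. The point $h(\tau)$ lands on a periodic orbit with the same exponent as~$h(0)$. By~(R1) it lands on $h(0)$ itself, that is, $d^n\tau\in\Z$ for some~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
The if-parts follow from Proposition~\ref{P-cover}. For the converses we first check the assumptions of Lemma~\ref{L-rigid}.

Let $\cM(g)=\cM(f)$. Then $P_g=P_f$, and the maps have the same~$\beta$. For every fixed point~$x$ of $g^n$ the number $\log(g^n)'(x)-n\beta$ is either~$0$ or at least~$c$. The value~$0$ occurs~$m$ times if~$m$ divides~$n$, and never otherwise. Hence~$g$ has a gap and $m(g)=m$. In the situation of~(2) all indecomposable weights have multiplicity one for both maps, and $m(g)=m$ follows from Corollary~\ref{C-weights}.

Let~$A$ be as in Lemma~\ref{L-affine} and write $B(s)=A^{-1}(s)=qs+\sigma$. The maps $s\mapsto s+1$ and $s\mapsto ds$ become $C^1$ diffeomorphisms when conjugated by~$h_g$. Their conjugates by~$B$ are
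\[
   s\longmapsto s+q\quad\text{and}\quad s\longmapsto ds-(d-1)\sigma,
\]
so these become $C^1$ diffeomorphisms when conjugated by~$h_f$. The same is true for $s\mapsto s/d$. By Lemma~\ref{L-transl} both~$q$ and $(d-1)\sigma$ lie in $\Z[1/d]$. Replacing~$B$ by $d^jB$ we may assume that they are integers, and $h_fBh_g^{-1}$ is still a $C^1$ diffeomorphism. It induces a local diffeomorphism~$\rho$ of~$\T$ of degree~$q$ with $\rho\circ g=f\circ\rho$.

Finally, suppose that a prime~$l$ divides~$q$ but not~$d$. Let $\tilde O$ be the periodic orbit of~$g$ with exponent~$\beta$. Since~$\rho$ preserves exponents, it maps $\tilde O$ onto~$O$. It does so bijectively, as both orbits have~$m$ points. If $h_g(s)\in\tilde O$, then $h_g(s+1/l)$ is a different periodic point with the same image under~$\rho$. It therefore has exponent~$\beta$ and lies in~$\tilde O$, a contradiction. Hence~$q$ divides a power of~$d$.
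\end{proof}

\section{Regularity as a generic property}\label{S-5}
It remains to show that Theorem~\ref{T-main} applies to most maps. Near a given map we use~$h_f$ to label periodic orbits, states and homoclinic orbits independently of~$f$. Let $\cU^r\subseteq\cE^r$ be the open set of all maps having a neighborhood on which one and the same periodic orbit has excess~$0$. In Lemma~\ref{L-gap} of the appendix we will see that all maps in $\cU^r$ have a gap.

\begin{theo}\label{T-generic}
For every $r\in\{2,3,\ldots,\infty\}$ the set $\cU^r$ is nonempty, and the regular maps are residual in it. Moreover, $\cU^2$ is dense in~$\cE^2$.
\end{theo}

The density is a consequence of the following result.

\begin{theo}[Huang, Xu, Yang~\cite{HXY}]\label{T-HXY}
For all~$f$ in an open and dense set of $C^2$ expanding circle maps, the minimum of $\int\log|f'|\,d\nu$ over all $f$-invariant probability measures~$\nu$ is attained by a unique measure, and this measure is supported on a periodic orbit.
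\end{theo}

\begin{proof}[Proof of Theorem~\ref{T-generic}]
A small ball in the open set of Theorem~\ref{T-HXY} is covered by the countably many relatively closed sets on which a given periodic orbit has excess~$0$. By Baire's theorem one of them has an interior point. Thus $\cU^2$ is dense, and $\cU^r$ contains the nonempty set $\cU^2\cap\cE^r$.

Residuality may be checked in a small neighborhood of each map in~$\cU^r$. By the series defining~$\Pi$, the numbers $w(a)$, $N_a$ and $q_j$ depend continuously on~$f$. For $r\geq3$ so does $n_a'(0)$. We will consider perturbations $f+v$, where~$v$ is smooth, is supported near a single point~$y$, and satisfies $v(y)=0$.

(R1) Consider a nontrivial rational combination of finitely many weights, in which $w(a)$ occurs with a nonzero coefficient. The classes $\lambda^\Z x_b$ of the orbits involved are distinct. So a suitable point~$y$ far in the past of~$a$ lies on none of the other orbits. It is isolated in the union of all these orbits with~$O$. A perturbation with small support and $v'(y)\neq0$ leaves the orbits in place and changes $w(a)$, but none of the other weights. Hence the combination is nonzero on an open and dense set. The exponents of two periodic orbits are separated in the same way. Altogether there are only countably many conditions.

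(R2) Let~$y$ be the last point of~$a$ outside~$O$. It lies in the interior of an active state. Thus a perturbation of small support does not affect~$\Pi$ on the zero state. In the composition defining the germ of~$\gamma_a$ at~$0$ it changes only one factor, namely the inverse branch at~$y$. If $v'(y)=0$, then by the chain rule $N_a$ changes by a fixed nonzero multiple of $v''(y)$. So $N_a\neq0$ holds on an open and dense set.

(R3) Fix~$a$ and keep this choice of~$y$. If~$f$ is of class~$C^3$ and $v'(y)=v''(y)=0$, then $N_a$ is unchanged, while $n_a'(0)=\lim q_j$ changes by a fixed nonzero multiple of $v'''(y)$. For $r\geq3$ this shows that $n_a'(0)\neq N_a^2/2$ holds on an open and dense set.

For $r=2$ consider the open sets $\{f\mid\sup_j|q_j|>K\}$, $K\in\N$. They are dense, because the $C^3$ maps are dense and $v'''(y)$ can be made arbitrarily large while~$v$ is small in~$C^2$. On their intersection $(q_j)$ is unbounded, and~(R3) holds.
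\end{proof}

Together with Theorem~\ref{T-main} and Proposition~\ref{P-cover} this gives the result announced in the introduction.

\begin{cor}
There is a residual set $\mathcal G\subseteq\cE^2$ with the following property. Let $f\in\mathcal G$ have degree~$d$. Suppose that $g\in\cE^2$ and $\cM(g)=\cM(f)$, or that $g\in\mathcal G$ and $P_g=P_f$. Then~$g$ is a $d$-covering of~$f$. If~$d$ is prime, then~$g$ is $C^2$ conjugate to~$f$.
\end{cor}

\section{Open Problems}\label{S-6}
We have shown that a generic $C^2$ expanding circle map can be recovered from its unmarked multipliers. For $r>2$ the only missing ingredient is the density of~$\cU^r$, that is, a $C^r$ version of Theorem~\ref{T-HXY}. Secondly, some assumption on~$g$ is needed in Theorem~\ref{T-main}(2), because coverings of any degree preserve the pressure. We do not know whether these coverings are the only maps that share the pressure function of a regular map. Finally, our argument needs the periods in order to form the excess. A different idea seems necessary if they are not recorded, as is the case for the length spectrum of a negatively curved surface.

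\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theo}{0}
\setcounter{equation}{0}

\begin{lemma}\label{L-gap}
Every $f\in\cU^r$ has a gap.
\end{lemma}
\begin{proof}
Let~$O$ have excess~$0$ on a neighborhood of~$f$. The constants below are uniform on a sufficiently small such neighborhood.

1) Every periodic orbit other than~$O$ has positive excess. Otherwise we could lower $f'$ at one of its points, keeping the orbit and~$O$ in place, and make its exponent smaller than that of~$O$.

2) For all~$x$ and $n\geq1$ we have
\begin{equation}\label{e-closing}
   S_n\psi(x)\geq-C\dist(f^n(x),x).
\end{equation}
Indeed, choose $i\in\Z$ with $|F^n(x)-i-x|=\dist(f^n(x),x)$. The expanding map $F^n-i$ has a fixed point~$x'$ with $|F^n(x')-F^n(x)|\leq C\dist(f^n(x),x)$. Now use~\eqref{e-dist} and $S_n\psi(x')\geq0$.

3) Let $z\notin O$ be periodic of period~$l$. We claim that there are $\eta,e_0>0$ such that, for all maps near~$f$, every periodic orbit containing a point~$x$ within~$\eta$ of~$z$ has excess at least~$e_0$. Let~$n$ be the period of~$x$. If $n\leq l$ and~$\eta$ is small, then~$x$ is the continuation of~$z$, and~1) applies. If $n>l$, write
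\[
   S_n\psi(x)=S_l\psi(x)+S_{n-l}\psi(f^l(x)).
\]
For small~$\eta$ and maps close to~$f$, the first term is close to the excess of~$z$, and $f^l(x)$ is close to~$x$. By~\eqref{e-closing} the second term is at least $-C\dist(f^l(x),x)$. This proves the claim.

4) Suppose that there are periodic orbits $\Gamma_\nu\neq O$ whose excesses tend to~$0$. Since~$O$ is repelling, each of them has a point outside a fixed neighborhood of~$O$. We may assume that these points converge to some $y\notin O$. Choose a short interval~$J$ with periodic endpoints that is disjoint from~$O$ and has~$y$ in its interior. Let $\eta,e_0$ be as in~3) for both endpoints, with~$\eta$ small. Choose a smooth function~$v$, supported in~$J$, such that $v(x)=y-x$ for all $x\in J$ at distance at least~$\eta$ from the endpoints. Put $f_s=f+sv$ for $0\leq s\leq s_0$, where $s_0>0$ is so small that all these maps lie in the neighborhoods considered above. The exponent of~$O$ does not depend on~$s$.

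Let $(x_i(s))$ be the continuation of $\Gamma_\nu$ and let $e(s)$ be its excess. From $\dot x_{i+1}=f_s'(x_i)\dot x_i+v(x_i)$ we obtain $\sum_i|\dot x_i|\leq C\sum_i|v(x_i)|$. Hence
\[
   e'(s)\leq\sum_i\Big(\frac{v'(x_i)}{f_s'(x_i)}+C|v(x_i)|\Big),
\]
where~$C$ does not depend on~$J$ or~$\nu$. Let~$\nu$ be large. As long as $e(s)<e_0$, the orbit avoids the $\eta$-neighborhoods of the endpoints of~$J$. It therefore keeps a point in~$J$, and at each of its points in~$J$ we have $v'=-1$ and $|v|\leq|J|$. If~$J$ was chosen short enough, it follows that $e'(s)\leq-c_1$ for some $c_1>0$ independent of~$\nu$. Since $e(0)<e_0$, this inequality persists on all of $[0,s_0]$. Thus $e(s_0)\leq e(0)-c_1s_0<0$ for large~$\nu$, which is impossible.
\end{proof}

\end{document}
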